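\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{df}{\par\smallskip\textbf{Definition.}}{\par\smallskip}
\newenvironment{denote}{\par\smallskip\textbf{Notation.}}{\par\smallskip}
\renewenvironment{proof}{\par$\square\quad$}{\ $\blacksquare$\par\smallskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\Or}{\mathbf O}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\Un}{\mathbf U}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
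\DeclareMathOperator{\Img}{Im}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{On the smoothness of the orbit space\\ of a compact linear Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $V\ne0$ be a Euclidean space with unit sphere $S$, and let $G\subset\Or(V)$ be a compact group with identity component $G^0$ and Lie algebra $\g$. Write $\pi\colon V\to V/G$ for the orbit map and put $n:=\dim V/G$. The distance between orbits is a metric on $V/G$. Generators of the algebra of invariants identify $V/G$ with a semialgebraic set; in particular, $S/G$ has a well-defined piecewise linear (PL) type.

\begin{df} The quotient $V/G$ is \textit{diffeomorphic} to a smooth manifold $M$ if some $C^\infty$ map $V\to M$ induces a homeomorphism $V/G\to M$.
\end{df}

\begin{df} The quotient $V/G$ is a \textit{smooth manifold} if it carries a smooth structure in which $\pi$ is smooth or piecewise smooth. It is a \textit{Lipschitz manifold} if it is locally bi-Lipschitz homeomorphic to $\R^n$.
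\end{df}

The smooth notions come from O.~G.~Styrt~\cite{St1}. The only property of a piecewise smooth map that we use is that the image of an open ball of an affine subspace is a finite union of smooth submanifolds. Homology manifolds are taken over $\Z$ and have no boundary.

\begin{denote} For $v\in V$ let $G_v$ be the stabilizer and $N_v:=(\g v)^\perp$. Let $M_v$ be the orthogonal complement of $N_v^{G_v}$ in $N_v$. For $v\ne0$ put $N'_v:=N_v\cap v^\perp$; the representation $G_v\colon N'_v$ is the \textit{slice} at $v$. For a subspace $W$, we denote its unit sphere by $S(W)$ and the pointwise stabilizer of $W^\perp$ in $G$ by $G[W]$.
\end{denote}

\begin{df} A \textit{pseudoreflection} is an operator whose fixed space has codimension~$2$. The \textit{Poincar\'e group} is the binary icosahedral group $\Gamma\subset\Sp_1$ acting on $\HH$ by left multiplication. We call $v$ a \textit{Poincar\'e vector} if $G_v$ acts on $M_v$ as the Poincar\'e group.
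\end{df}

For finite groups the picture was completed by C.~Lange, building on work of M.~A.~Mikhailova~\cite{Mi}.

\begin{theorem}[\cite{La1,La2}]\label{lange} Let $G$ be finite.
\begin{enumerate}
\item[\rm(a)] If $G$ is generated by pseudoreflections, then $V/G$ is PL homeomorphic to $V$.
\item[\rm(b)] $V/G$ is a homology manifold if and only if $G$ is a product of a group generated by pseudoreflections and of Poincar\'e groups, acting in mutually orthogonal subspaces. It is then a topological manifold, unless $G=\Gamma$ and $V=\HH$.
\end{enumerate}
\end{theorem}

Suppose next that $G^0$ is a torus of dimension $m\ge1$. Each irreducible summand of $G^0\colon V$ has a weight, defined up to sign. The family of weights is \textit{$q$-stable} if deleting at most $q$ members never changes its span. It is \textit{indecomposable} if it is not the union of two subfamilies with nonzero independent spans. Call $G$ \textit{reduced} if its weights are nonzero and form an indecomposable $2$-stable family. The main theorem of~\cite{St1} concerns reduced groups with $m>1$ and the following conditions:
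\begin{enumerate}
\item[(i)] there are exactly $m+2$ weights;
\item[(ii)] $V$ is an orthogonal sum of $G^0$-invariant planes $W_1,\dots,W_{m+2}$ permuted by $G$, the subspace $W_1\oplus\dots\oplus W_m$ is $G$-invariant, and so is each plane when $m>2$;
\item[(iii)] some $g\in G$ with $\Ad(g)=-E$ preserves every $W_i$;
\item[(iv)] each finite stabilizer $G_v$ is generated by elements acting on $N_v$ trivially or as pseudoreflections.
\end{enumerate}
It says that these conditions are necessary for $V/G$ to be a \textit{smooth} manifold and sufficient for it to be a \textit{topological} one. Whether the manifolds so obtained are smooth is left there as an open question. Styrt later completed the topological side of the problem.

\begin{theorem}[\cite{St1,St2}]\label{styrt} Let $G^0$ be a torus of dimension $m\ge1$, and let $V/G$ be a homology manifold.
\begin{enumerate}
\item[\rm(a)] If the weights are $1$-stable, then $V/G$ is homeomorphic to the product of a topological manifold and the quotient of a finite linear group.
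\item[\rm(b)] If $G$ is reduced and $m>1$, then {\rm(i)--(iv)} hold.
\item[\rm(c)] If $G$ is reduced, $m=1$, and $G$ contains no complex reflections, then $V=\C^3$, the representation is reducible, and $-E\in\Ad(G)$.
\end{enumerate}
\end{theorem}

We settle the smooth side, and we do so with no assumption on $G^0$. In the following statement $G$ acts trivially on $\R^d$.

\begin{theorem}\label{main} For an arbitrary compact group $G\subset\Or(V)$ the following conditions are equivalent:
\begin{enumerate}
\item[\rm1)] $(V\oplus\R^d)/G$ is a smooth manifold for some $d\ge0$;
\item[\rm2)] $(V\oplus\R^d)/G$ is a Lipschitz manifold for some $d\ge0$;
\item[\rm3)] $V/G$ is diffeomorphic to $\R^n$, that is, the orbits are the fibres of a proper surjective $C^\infty$ map $V\to\R^n$;
\item[\rm4)] there is a subanalytic bi-Lipschitz homeomorphism $V/G\to\R^n$;
\item[\rm5)] $S/G$ is PL homeomorphic to the standard sphere $S^{n-1}$;
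\item[\rm6)] $V/G$ is a homology manifold and {\rm(iv)} holds;
\item[\rm7)] $V/G$ is a homology manifold and there are no Poincar\'e vectors.
\end{enumerate}
\end{theorem}

The second clause of 7) is needed, since $(\HH\oplus\R)/\Gamma$ is a topological manifold. It can be dropped in two important cases.

\begin{theorem}\label{torus} Let $G^0$ be a torus of dimension $m\ge1$, and let $G$ be reduced. If $V/G$ is a homology manifold, then it is diffeomorphic and bi-Lipschitz homeomorphic to $\R^{m+4}$. For $m>1$, conditions {\rm(i)--(iv)} are necessary and sufficient for $V/G$ to be a smooth manifold.
\end{theorem}

This answers the question of~\cite{St1} affirmatively.

\begin{theorem}\label{conn} If $G$ is connected and $V/G$ is a homology manifold, then $V/G$ is diffeomorphic and bi-Lipschitz homeomorphic to $\R^n$.
\end{theorem}

The \textit{boundary} of $V/G$ is the closure of the union of the orbit type strata of codimension~$1$. Quotients with boundary reduce to those without.

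\begin{theorem}\label{half} Let $V/G$ have nonempty boundary. Then there is $p\in S$ such that $N'_p/G_p$ has no boundary, $V/G$ is bi-Lipschitz homeomorphic to $\R_{\ge0}\times(N'_p/G_p)$, and the following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $V/G$ is diffeomorphic to a closed half-space;
\item[\rm(b)] $V/G$ is bi-Lipschitz homeomorphic to a closed half-space;
\item[\rm(c)] the slice at $p$ is zero or satisfies the conditions of Theorem~\ref{main}.
\end{enumerate}
\end{theorem}

For finite groups, the PL and Lipschitz criteria are those of~\cite{La1,La2}.

The implication $7)\Rightarrow5)$ goes by induction on $n$. The induction would stop at $n=5$, where one would need the four-dimensional PL Poincar\'e conjecture, and all larger $n$ depend on that case. In \S\,\ref{five} we show directly that $S/G$ is never an exotic $4$-sphere. To pass from 5) to 3) and 4) we prove two triangulation theorems in \S\,\ref{triang}. The maps obtained in 3) and 4) are different. We do not prove that the first can be taken polynomial, and we do not list all groups satisfying 7).

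\section{Auxiliary facts}\label{facts}

We use the following results of Shiota and Yokoi~\cite{SY} and Shiota~\cite[Theorems 2.1, 2.2]{Sh}.
\begin{itemize}
\item A compact subanalytic set has a subanalytic triangulation in which finitely many given compact subanalytic subsets are subpolyhedra and a given continuous subanalytic function $f$ is PL. Thus, if $f\ge0$, then $\{f\le\ep\}$ is a regular neighbourhood of $\{f=0\}$ for small $\ep>0$.
\item Compact polyhedra with finite families of subpolyhedra that are subanalytically homeomorphic are PL homeomorphic.
\end{itemize}
All PL notions below refer to subanalytic triangulations. Links of points are invariant under subanalytic homeomorphisms.

By the slice theorem~\cite{Br}, a neighbourhood of $\pi(v)$ in $S/G$ is semialgebraically homeomorphic to a neighbourhood of the vertex in $N'_v/G_v$, and strata correspond. So the link of $\pi(v)$ is
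\[\Lambda_v:=S(N'_v)/G_v.\]
The following properties pass to slices: having no boundary, being a homology manifold, and having no Poincar\'e vectors. Near a stratum of codimension $1$ the quotient is a half-space, so a quotient that is a homology manifold has no boundary. The cone $V/G$ is a homology manifold if and only if $S/G$ is a homology manifold with the homology of $S^{n-1}$.

\begin{lemma}[{\cite[\S\,2]{St1}}]\label{trans} If $W\ne0$ is a $G^0$-invariant subspace and $G[W]$ is transitive on $S(W)$, then $V/G$ has boundary. In particular, if $G^0$ is a torus and there is no boundary, then the weights are $1$-stable.
\end{lemma}

\begin{proof} It is shown in~\cite[\S\,2]{St1} that $M_v=W$ for some $v\in W^\perp$, and then $M_v/G_v$ is a ray. If the weights are not $1$-stable, some circle in $G^0$ rotates one $G^0$-invariant plane and fixes its orthogonal complement.
\end{proof}

The next lemma is a linear form of Wilking's isotropy lemma~\cite{Wi}. Faithfulness is not needed in it.

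\begin{lemma}\label{descent} Let $H:=G_v$, and let $U$ be an irreducible $H$-module that occurs in $\g v$ but not in $N_v$. By repeatedly passing to slices one reaches a representation $K\colon V'$ and a vector $v'\ne0$ such that $K_{v'}=H$, the module $U$ occurs in $\kk v'$, and $N_{v'}\cong\R v'\oplus M_v$ as $H$-modules.
\end{lemma}

\begin{proof} If $N_v^H=\R v$, we are done. Otherwise take $u\in N_v^H$ independent of $v$. Let $\m$ be the $U$-isotypic part of an $H$-invariant complement to $\g_v$ in $\g$. The $U$-isotypic part of $V$ is $\m v$, so $\xi v\mapsto\xi u$ is an endomorphism of $\m v$. It is symmetric, because
\[(\xi u,\eta v)-(\eta u,\xi v)=(u,[\eta,\xi]v)=0.\]
Hence some nonzero $\xi\in\m$ annihilates a vector $w=u-\lambda v\ne0$, $\lambda\in\R$. Since $w\in N_v$, also $v\in N_w$. Let $v'$ be the projection of $v$ to $N'_w$. Its stabilizer in $G_w$ is $H$, and $\xi v'=\xi v\ne0$, so $U$ occurs in $\g_wv'$. As an $H$-module, the normal space to $\g_wv'$ in $N'_w$ is obtained from $V$ by removing $\g/\g_w$, $\g_w/\g_v$ and $\R w$. It is therefore $N_v$ with one trivial summand removed. Now repeat.
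\end{proof}

\begin{lemma}\label{rank} Suppose that $V/G$ has no boundary. Then the principal stabilizer is trivial; hence all slices are faithful and $\dim V=\dim G+n$. If $\dim G>0$, then $\rk G\le n-2$.
\end{lemma}

\begin{proof} A nontrivial principal stabilizer $G_v$ acts trivially on $N_v$, so it acts nontrivially on $\g v$. Lemma~\ref{descent} gives an iterated slice with $N_{v'}=\R v'$ and $\kk v'\ne0$. It is transitive on its unit sphere, so its quotient has boundary, a contradiction.

For the rank bound use induction on $n$. A nonzero vector $w$ in an irreducible submodule of a maximal torus has $\rk G_w\ge\rk G-1$. If $\rk G\ge2$, apply the inductive hypothesis to the slice at $w$. If $\rk G=1$, we must exclude $n\le2$. For $n=1$ the sphere is connected and is one orbit, so there is boundary. For $n=2$ the space $S/G$ would be a circle. But then $\dim V\ge3$, so $S$ is simply connected and $\pi_1(S/G)$ is finite.
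\end{proof}

\begin{lemma}\label{simply} If $V/G$ is a homology manifold without Poincar\'e vectors and $n\ge3$, then $S/G$ is simply connected.
\end{lemma}

\begin{proof} For $n=3$ this is clear, and for finite $G$ it follows from Theorem~\ref{lange}. By Armstrong's theorem~\cite{Ar}, $\pi_1(S/G)=G/G_{\rm st}$, where $G_{\rm st}$ is generated by $G^0$ and the stabilizers of nonzero vectors. As observed in~\cite{St2}, if $\Ad(g)\xi=\xi\ne0$, then $g\in G_{\rm st}$. Indeed, $g$ and $\xi$ can be diagonalized simultaneously over $\C$, so $g\exp(t\xi)$ has the eigenvalue $1$ for some $t$.

Every automorphism of a nonzero compact semisimple Lie algebra fixes a nonzero vector~\cite{BM}. This settles the case of noncommutative $\g$.

Let $G^0$ be a nontrivial torus. If $n=4$, then $\dim G\le2$ by Lemma~\ref{rank}. The perfect group $\pi_1(S/G)$ is a quotient of the solvable group $\Ad(G)\subset\Or_2$, so it is trivial. If $n\ge5$, then Lemma~\ref{trans} and Theorems~\ref{styrt}(a) and~\ref{lange}(b) show that $V/G$ is a topological manifold; the exceptional factor $\HH/\Gamma$ does no harm, since $\R\times\HH/\Gamma$ is a manifold. The base of a cone that is a topological manifold of dimension at least $3$ is simply connected.
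\end{proof}

\begin{lemma}\label{split} Let $V/G$ be a homology manifold, and let $V=V_1\oplus V_2$ be an orthogonal sum of nonzero invariant subspaces. If $V_1/G$ has no boundary, then the natural map $V/G\to V_1/G\times V_2/G$ is a homeomorphism.
\end{lemma}

\begin{proof} Put $K:=G[V_2]$, $k:=\dim V_1/G$ and $b:=n-k-1$. By Lemma~\ref{rank}, a generic $x\in V_1$ has stabilizer $K$. Near $\pi(x)$ the pair $(V/G,V_1/G)$ is therefore $(\R^k\times V_2/K,\R^k)$. In particular, $\widetilde B:=S(V_2)/K$ is a homology manifold with the homology of $S^b$. The complement of $V_1/G$ in $V/G$ deformation retracts to $B:=S(V_2)/G$. Poincar\'e duality in the contractible homology manifolds $\R^k\times V_2/K$ and $V/G$ identifies the natural maps
\[\widetilde H_b(\widetilde B)\to\widetilde H_b(B)\qquad\text{and}\qquad H_c^k(\R^k)\to H_c^k(V_1/G).\]
The principal stratum of $V_1/G$ is a connected manifold whose complement has codimension at least $2$. So the second map is surjective, with image $\Z$ or $\Z/2$. Thus $\dim B=b$, the group $\widetilde H_b(B)$ is torsion-free, and both maps are isomorphisms.

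Since $\dim B=\dim\widetilde B$, the group $G$ acts on $\widetilde B$ through a finite group $F$, which we take to act effectively. It preserves the fundamental class, as the image of this class in $\widetilde H_b(B)\cong\Z$ is nonzero. The degree of $\widetilde B\to B$ is then divisible by $|F|$, whence $F=\{e\}$. So $Gy=Ky$ for all $y\in V_2$, and $G(x+y)=Gx+Gy$ for all $x\in V_1$.
\end{proof}

\section{Basic examples}\label{examples}

\begin{df} A closed normal subgroup $L\subset G$ is \textit{removable} if there is a semialgebraic homeomorphism of $V/L$ onto a vector space $\overline V$ which sends the vertex to $0$ and makes the action of $G$ linear.
\end{df}

In this situation $S/G$ and $S(\overline V)/G$ are PL homeomorphic, being links of corresponding points. We need four kinds of removable subgroups. The first two are taken from~\cite[\S\,3]{St1}.

\subsection{Complex reflections and tori}\label{extor}

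Let $\dim G=1$, $V^{G^0}=0$ and $\dim_\C V>1$. The complex reflections in $G$ generate a finite normal subgroup $L$, and suitable basic invariants show that it is removable. The linear group $G/L$ on $\overline V\cong V$ has no complex reflections and no zero weights.

Let $L$ be the group of diagonal unitary matrices in $\C^4$ with $\prod\lambda_i^{a_i}=1$, where the $a_i$ are positive integers. It is removable in any compact group $G\subset\Or(V)$ in which it is normal. The required map to $\R^3\oplus\C$ has components $|z_i|^2-|z_4|^2$ $(i\le3)$ and $\prod z_i^{a_i}$.

\subsection{Rectangular matrices}\label{exmat}

Let $L=\Sp_1$ act on quaternionic $1\times2$ matrices, or let $L=\Un_2$ act on complex $2\times3$ matrices, by left multiplication. We use a classical construction (see~\cite{Arn}). The matrix $x^*x$ determines the orbit of $x$ and ranges over all singular positive semidefinite Hermitian matrices. Taking the traceless part maps these bijectively onto the space $\overline V$ of traceless Hermitian matrices, of dimension $5$ or $8$ respectively. The components of the resulting map span the space of traceless $L$-invariant quadratic forms on $V$. Hence the normalizer of $L$ in $\Or(V)$ acts linearly on $\overline V$, and $L$ is removable whenever it is normal.

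\subsection{Binary cubics}\label{excub}

\begin{lemma} Let $L=\SU_2$ act on $V=S^3\C^2\cong\R^8$. If $L$ is normal in $G$, then it is removable, with $\overline V=\R^5$.
\end{lemma}

\begin{proof} The normalizer of $L$ in $\Or(V)$ is $L\cdot\Sp_1\cong\SO_4$, acting by the isotropy representation of the symmetric space $\mathbf G_2/\SO_4$. We recall its standard description. A closed Weyl chamber in a Cartan plane meets each orbit once. Its interior points have stabilizer $M\cong(\Z/2)^2$. The nonzero points of the two walls have stabilizers $MT_1$ and $MT_2$, where $T_1,T_2$ are circles that are normalized by $M$ and generate $\SO_4$.

The only involution in $L$ is $-E$. So $M$ embeds in $\SO_4/L=\SO_3$, and we may take its image to be the diagonal subgroup. The images of $T_1,T_2$ generate $\SO_3$ and are normalized by that subgroup. They are therefore the rotation groups about two different coordinate axes. Thus the images of $MT_1$, $M$, $MT_2$ are exactly the stabilizers along a Weyl chamber for the action of $\SO_3$ on traceless symmetric $3\times3$ matrices. Let $\ell$ be a linear isomorphism between the two chambers that matches corresponding walls. Then $gx\mapsto(gL)\ell(x)$ induces a semialgebraic $\SO_3$-equivariant homeomorphism $V/L\to\R^5$.
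\end{proof}

\section{Triangulations of the quotient}\label{triang}

Simplicial complexes are finite. We realize a complex $K$ in the standard simplex on its vertices, so that the coordinates of a point of $|K|$ are its barycentric coordinates.

\subsection{Lipschitz triangulations}

Orbit spaces are considered as Riemannian polyhedra in~\cite[8.12]{EF}. We need a Lipschitz triangulation which is also subanalytic, so that its PL type is known. We construct one from additively weighted Voronoi diagrams.

\begin{theorem}\label{liptri} For every compact group $G\subset\Or(V)$ there is a subanalytic bi-Lipschitz homeomorphism of $S/G$ onto a polyhedron.
\end{theorem}

\begin{df} A \textit{block} is a nonempty compact invariant subset $Q$ of an invariant, locally closed, pure-dimensional analytic submanifold $M_Q\subset S$ with the following property. Near each of its orbits, $Q$ is given in $M_Q$ by $f_1\ge0,\dots,f_s\ge0$, where the $f_a$ are invariant analytic functions that vanish on this orbit and have independent differentials. These functions are \textit{active} at the orbit. The orbits with $s=0$ form the \textit{interior} $Q^\circ$, and the others form the \textit{rim} $\dot Q$.
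\end{df}

\begin{df} A block is \textit{conical} if it is equivariantly, subanalytically and bi-Lipschitz homeomorphic to a closed disc bundle $G\times_HD$ over an orbit, the rim corresponding to the sphere bundle. A \textit{decomposition} is a finite family of blocks whose interiors partition $S$ and in which every rim is a union of blocks of the family.
\end{df}

Fix a block $Q$ and give $M_Q$ the induced Riemannian metric. Let $p\in Q^\circ$. We call the closed tube of radius $r$ about $Gp$ in $M_Q$ \textit{good} if two conditions hold. First, the normal exponential map identifies it with the normal disc bundle, and the normal geodesics realize the distance from $Gp$. Second, wherever such a geodesic meets $\dot Q$ in the tube, all active functions have negative derivative along it. Each normal geodesic of a good tube meets $Q$ in an initial segment.

\begin{lemma}\label{tube} Every $q\in Q$ lies in the interior of a good tube.
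\end{lemma}

\begin{proof} For $q\in Q^\circ$ take $p=q$ and a small radius. Otherwise choose a unit vector $u$ in the span of the gradients of the active functions with all $df_a(u)>0$. It is normal to $Gq$ and fixed by $G_q$. Take $p=\exp_q(tu)$ and $r=2t$ for small $t>0$. These points $p$ have stabilizer $G_q$, so their orbits form a smooth family of compact submanifolds. Their normal injectivity radii are therefore bounded below, and the first condition holds.

We have $f_a(p)\ge ct$ with $c>0$ independent of $t$. Suppose that $f_a$ vanishes at time at most $2t$ on a unit speed geodesic from $p$. Its derivative is at most $-c/2$ at some earlier time, and hence at most $-c/2+O(t)<0$ at the zero.
\end{proof}

\begin{lemma}\label{conical} There is a decomposition all of whose blocks are conical.
\end{lemma}

\begin{proof} Start with the decomposition $\{S\}$. Let $Q$ be a nonconical block of the largest dimension. We subdivide $Q$ and the blocks in its rim so that all new blocks of dimension $\dim Q$ are conical. After finitely many such steps the lemma follows.

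Cover $Q$ by the interiors of finitely many good tubes, with central orbits $Gp_i$ and radii $r_i$. Let $d_i$ be the distance from $Gp_i$ in $M_Q$, and put
\[h_i:=d_i-r_i,\qquad h:=\min_ih_i.\]
Then $h<0$ on $Q$. By Sard's theorem we can decrease the radii slightly, keeping this inequality, so that:
\begin{enumerate}
\item[(A)] $h_j\ne h_i$ on $Gp_i$ whenever $j\ne i$;
\item[(B)] if $R\subset Q$ is a block, $x\in R^\circ$, and $h_{i_0}(x)=\dots=h_{i_k}(x)=h(x)$ for distinct indices, then the differentials of $h_{i_1}-h_{i_0},\dots,h_{i_k}-h_{i_0}$ are independent on $T_xR^\circ$.
\end{enumerate}
By (A), the differences in (B) are analytic near $x$.

Replace each block $R\subset Q$ by those of the sets
\[R_I:=\{x\in R\colon h_i(x)=h(x)\text{ for all }i\in I\},\qquad I\ne\varnothing,\]
that are nonempty. A point $x\in R_I$ lies in the interior of a block $R'\subset R$. The functions active for $R$ at $x$ are nonnegative on $R'$, so their differentials vanish on $T_xR'$. By (B), these functions together with the differences in (B) have independent differentials on $M_R$. Hence $R_I$ is a block of dimension $\dim R-|I|+1$. Its interior consists of the points of $R^\circ$ where the minimum $h$ is attained exactly on $I$. Its rim is the union of the sets $R'_J$ with $R'\subset R$, $J\supset I$ and $(R',J)\ne(R,I)$. We have thus obtained a decomposition, and its new blocks of dimension $\dim Q$ are the nonempty sets $Q_{\{i\}}$.

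Such a set lies in the interior of the $i$th tube. Along a normal geodesic from $Gp_i$ each $h_j-h_i$ is nonincreasing, because $d_j$ is $1$-Lipschitz. So the geodesic with unit initial vector $\nu$ meets $Q_{\{i\}}$ in a segment $[0,\ell(\nu)]$. Here $\ell(\nu)<r_i$, and $\ell(\nu)>0$ by (A). At a rim point on this geodesic all active functions have negative derivative. For those coming from $Q$ this is the definition of a good tube. For $h_j-h_i$ the derivative is $(\nabla d_j,\nabla d_i)-1$, and the two unit gradients differ by (B). By the implicit function theorem, $\ell$ is locally a minimum of finitely many analytic functions. Thus it is positive, invariant, subanalytic and Lipschitz. The map $t\nu\mapsto\exp(t\ell(\nu)\nu)$, $0\le t\le1$, shows that $Q_{\{i\}}$ is conical.
\end{proof}

Let us deduce Theorem~\ref{liptri}. We use the following remark: a map on a length space that is $c$-Lipschitz on each member of a finite closed cover is $c$-Lipschitz. To see this, cut a path at the last time it lies in a member containing its initial point, and continue with the remaining members.

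For a conical block, $Q/G$ is subanalytically and bi-Lipschitz homeomorphic to $D/H$, the cone over $\partial D/H\cong\dot Q/G$. Treat the blocks in order of increasing dimension. When we reach $Q$, the set $\dot Q/G$ has a subanalytic triangulation that is bi-Lipschitz on each of its blocks. Both $\partial D/H$ and a compact polyhedron have finitely many components, each bi-Lipschitz homeomorphic to a length space. By the remark, the triangulation is bi-Lipschitz on all of $\dot Q/G$. Extend it conically to $Q/G$, using one new vertex; the extension is subanalytic and bi-Lipschitz. At the end, apply the remark to $S/G$ and its polyhedron. Theorem~\ref{liptri} is proved.

\begin{cor}\label{lip} If $S(V_1)/G_1$ and $S(V_2)/G_2$ are PL homeomorphic, then there is a subanalytic bi-Lipschitz homeomorphism $V_1/G_1\to V_2/G_2$.
\end{cor}

\begin{proof} A PL homeomorphism of compact polyhedra is semialgebraic and bi-Lipschitz. Combine it with Theorem~\ref{liptri} and extend homogeneously.
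\end{proof}

\subsection{Smooth barycentric coordinates}

A map on a subset of a Euclidean space is \textit{smooth} if it has a $C^\infty$ extension to a neighbourhood. The inverse of a smooth homeomorphism is not required to be smooth. For a nonzero vector $u$ with nonnegative coordinates put $[u]:=u/\sum u_a$.

Call $\ph\in C^\infty(\R)$ \textit{admissible} if it vanishes on $\R_{\le0}$ and strictly increases on $\R_{\ge0}$. An example is $\ph_0(s)=e^{-1/s}$, $s>0$. For admissible $\ph$, the map $u\mapsto[(\ph(u_a))_a]$ is a homeomorphism of each face of the standard simplex onto itself. It is injective because $\ph(u_a)=c\ph(u'_a)$ for all $a$, with $c>1$, would give $\sum u_a>\sum u'_a$. It is surjective because it maps every face into itself.

\begin{lemma}\label{stellar} If $K'$ is obtained from $K$ by stellar subdivisions, then some smooth homeomorphism $|K|\to|K'|$ carries each simplex onto its subdivision. If $|K_1|$ and $|K_2|$ are PL homeomorphic, there is a smooth homeomorphism $|K_1|\to|K_2|$.
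\end{lemma}

\begin{proof} The natural map $|K'|\to|K|$ in the other direction is linear, hence smooth. So the second assertion follows from the first by Alexander's theorem~\cite{Al}: PL homeomorphic complexes are related by stellar subdivisions and their inverses.

Suppose that an edge $ab$ is starred at $c$. Let $\gamma$ be a smooth homeomorphism of $[0,1]$ onto the broken line $bca$ with $\gamma(0)=b$. Put $s:=u_a+u_b$ and send $u$ to
\[\Bigl[\ph_0(s)\gamma(u_a/s)+\sum_{e\ne a,b}\ph_0(u_e)e\Bigr].\]
By the preceding remark this is a homeomorphism of the required kind. It is smooth, because the derivatives of $\gamma(u_a/s)$ grow at most polynomially in $1/s$ once $\gamma$ is extended to $\R$ with compact support.

Now let a simplex $\sigma=a*\sigma'$ of dimension at least $2$ be starred at $c$. If we then star $\sigma'$ at $c'$, we get the same complex as by starring $\sigma'$ at $c'$ first and the edge $ac'$ at $c$ afterwards. Use induction on $\dim\sigma$, the case of an edge, and the linear map that undoes the extra subdivision.
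\end{proof}

The next proof follows the classical triangulation of semialgebraic sets by projection. Differentiable triangulations, as in~\cite{OS}, make the map \textit{from} the polyhedron regular; we need the opposite direction.

\begin{theorem}\label{smtri} Let $Y_1,\dots,Y_k\subset Y\subset\R^N$ be compact semialgebraic sets. There are a complex $K$, subcomplexes $K_i$, and two homeomorphisms $\tau,t\colon Y\to|K|$ carrying each $Y_i$ onto $|K_i|$, such that $\tau$ is semialgebraic and $t$ is smooth.
\end{theorem}

\begin{proof} We use induction on $N$, the case $N=0$ being trivial. We may add $Y$ to the list of the $Y_i$ and then replace $Y$ by a larger set.

Choose a nonconstant polynomial vanishing on the frontiers of all $Y_i$. After a linear change of coordinates $(x,y)\in\R^{N-1}\times\R$ it is monic in $y$. The real parts of its roots are continuous semialgebraic functions $\xi_0(x)\le\dots\le\xi_d(x)$. The fibre of $Y_i$ over $x$ is a union of points $\xi_j(x)$ and segments $J_j(x):=[\xi_{j-1}(x),\xi_j(x)]$. Let $B\subset\R^{N-1}$ be a closed ball containing all the projections, and take
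\[Y:=\{(x,y)\colon x\in B,\ \xi_0(x)\le y\le\xi_d(x)\}.\]
Apply the inductive hypothesis to $B$ and the compact subsets defined by the conditions
\[\xi_{j-1}(x)=\xi_j(x),\qquad(x,\xi_j(x))\in Y_i,\qquad\{x\}\times J_j(x)\subset Y_i.\]
We obtain $\tau',t'\colon B\to|K'|$. By Lemma~\ref{stellar} we may pass to the barycentric subdivision and so assume that all the subcomplexes involved are full. Let $A_j$ be the set of vertices outside the subcomplex corresponding to $\xi_{j-1}=\xi_j$. Then $J_j(x)$ is nondegenerate exactly when $t'_a(x)>0$ for some $a\in A_j$, and likewise for $\tau'$.

Order the vertices of $K'$. Call the pairs $s=(j,a)$ with $a\in A_j$ \textit{steps}, and order them lexicographically. For each step $s=(j,a)$ introduce a new copy $a_s$ of the vertex $a$. Let $a_s^-$ be the preceding copy of $a$, or $a$ itself if there is none. Cut $J_j(x)$ into consecutive segments $I_{(j,a)}(x)$, $a\in A_j$, with lengths proportional to $t'_a(x)$. Suppose that on the set $t'_a(x)>0$ we have continuous functions $\theta_s(x,y)$ which equal $0$ below $I_s(x)$, equal $1$ above it, and strictly increase on it. For an admissible $\ph$ put $u=u(x):=[(\ph(t'_a(x)))_a]$ and
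\begin{equation}\label{stair}
t(x,y):=\sum_au_aa+\sum_{s=(j,a)}u_a\theta_s(x,y)(a_s-a_s^-).
\end{equation}

As $y$ increases, the steps with $u_a>0$ are performed one after another, each moving the mass $u_a$ from $a_s^-$ to $a_s$. The map $t$ is continuous. It is injective: summing the coordinates over the copies of each vertex recovers $u$, hence $x$, and the progress of the steps recovers $y$. For a simplex $\sigma\in K'$ and a step $s$, consider the simplex spanned by the copies of the vertices of $\sigma$ that are current just before or just after $s$. These simplices and $K'$ form a complex $K$, and $t(Y)=|K|$. Over any subcomplex of $K'$, the graph of $\xi_j$ and the band formed by the segments $J_j$ go onto subcomplexes of $K$. Hence so does each $Y_i$. All these complexes depend only on $K'$, its vertex order and its marked subcomplexes.

The same construction with $\tau'$ in place of $t'$, with $u=\tau'(x)$, and with $\theta_s$ affine on $I_s(x)$ gives the semialgebraic homeomorphism $\tau$ onto the same complexes.

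It remains to make \eqref{stair} smooth. Every bounded open set is the positivity set of a nonnegative smooth function with compact support. Choose such a function $b_s$ whose positivity set meets $B\times\R$ exactly in $\{t'_a(x)>0,\ y\in\operatorname{int}I_s(x)\}$. Put
\[\beta_s(x):=\int_\R b_s(x,z)\,dz,\qquad\theta_s(x,y):=\frac1{\beta_s(x)}\int_{-\infty}^yb_s(x,z)\,dz.\]
For each integer $l\ge1$ the function $\ph_0(t'_a-1/l)/\beta_s$, taken to be $0$ where $t'_a=0$, is smooth on $B$. Extend it to a smooth function $g_{s,l}$ with compact support. Choose $c_l>0$ decreasing so fast that all the series $\sum_lc_lg_{s,l}$, and the series $\ph(r):=\sum_lc_l\ph_0(r-1/l)$, converge with all derivatives. Then $\ph$ is admissible and each $\ph(t'_a)/\beta_s$ is smooth on $B$. So \eqref{stair} is smooth.
\end{proof}

\begin{cor}\label{smooth} If $S/G$ is a standard PL sphere (respectively, a PL ball), then $V/G$ is diffeomorphic to $\R^n$ (respectively, to a closed half-space).
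\end{cor}

\begin{proof} Theorem~\ref{smtri} and Lemma~\ref{stellar} give a smooth homeomorphism $t$ of the semialgebraic set $S/G$ onto $\{x\in\R^n\colon\sum|x_i|=1\}$, respectively onto its half $x_1\ge0$. The composite $t\circ\pi$ is smooth on $S$. Put
\[F(v):=|v|e^{-1/|v|}\,t\bigl(\pi(v/|v|)\bigr),\qquad F(0):=0.\]
This map is smooth and proper, has the required image, and its fibres are the orbits.
\end{proof}

\section{Quotients with boundary}\label{bound}

Put $X:=S/G$, and let $\partial X$ be its intersection with the boundary of $V/G$. Thus $\pi(v)\in\partial X$ if and only if $N'_v/G_v$ has boundary. We need a PL version of Perelman's soul theorem for such spaces. The argument with a gradient-like field is the usual one; compare~\cite{Wi}.

\begin{prop}\label{soul} If $V/G$ has boundary, then there is $p\in S$ with $\pi(p)\notin\partial X$ such that the pair $(X,\partial X)$ is PL homeomorphic to $(\operatorname{cone}\Lambda_p,\Lambda_p)$. In particular, $X$ is collapsible.
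\end{prop}

\begin{proof} We use induction on $n$. For $n=1$ the space $X$ is a point and $\Lambda_p=\varnothing$. For $n=2$ it is a segment. Let $n\ge3$.

The inductive hypothesis, applied to slices, shows that $\partial X$ is locally PL collared in $X$. Hence it is collared~\cite[Theorem 2.25]{RS}. Let $d$ be the spherical distance from $\partial X$; it is a subanalytic function. By uniqueness of regular neighbourhoods, for small $\ep>0$ the pair $(X,\partial X)$ is PL homeomorphic to $(\{d\ge\ep\},\{d=\ep\})$.

The space $X$ is an Alexandrov space of curvature at least $1$ with boundary $\partial X$. Consequently $d\le\pi/2$, and $(\sin d)''\le-\sin d$ along shortest paths, in the generalized sense~\cite[Theorem 3.3.1]{Pe}. So $d$ has a unique maximum point $\pi(p)$. At every other point of $X\setminus\partial X$ it has positive derivative along any shortest path to $\pi(p)$.

Regard $d$ as the distance in $S$ from $Z:=\pi^{-1}(\partial X)$, and let $T$ be a small closed tube about $Gp$. Call a tangent vector at $x\notin Z$ \textit{ascending} if it makes an obtuse angle with every shortest arc from $x$ to $Z$. Ascending vectors form an open invariant set with convex fibres. By the first variation formula, the initial vectors of shortest arcs to $Gp$ are ascending. A partition of unity, polynomial approximation and averaging now give an invariant analytic vector field on $S$ which is ascending on the compact set $C:=\{d\ge\ep\}\setminus\operatorname{int}T$ and points strictly into $T$ along $\partial T$.

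In $C$ the function $d$ increases along trajectories at a rate bounded away from zero. So $C$ is the disjoint union of trajectory segments running from $\{d=\ep\}$ to $\partial T$. The flow is analytic, and the travel time is bounded, continuous and subanalytic. Hence $C$ is equivariantly and subanalytically homeomorphic to $\partial T\times[0,1]$. It follows that $(\{d\ge\ep\},\{d=\ep\})$ in $X$ is subanalytically homeomorphic to $(T/G,\partial T/G)=(\operatorname{cone}\Lambda_p,\Lambda_p)$.
\end{proof}

\section{The case of a five-dimensional quotient}\label{five}

This section is devoted to the following theorem.

\begin{theorem}\label{four} If $X=S/G$ is a closed four-dimensional PL manifold with the homology of $S^4$, then it is PL homeomorphic to the standard sphere.
\end{theorem}

Assume its hypothesis. Then $V/G$ is a homology manifold, and so has no boundary. Neither the hypothesis nor the conclusion changes when we divide by a removable subgroup. We first treat finite groups and reducible representations, and then reduce all other cases to these.

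If $G$ is finite, there are no Poincar\'e vectors, since all links in $X$ are spheres. By Theorem~\ref{lange}, $G$ is generated by pseudoreflections and $X$ is standard.

\begin{lemma}\label{reducible} If the representation is reducible, then $X$ is standard.
\end{lemma}

\begin{proof} Let $V=V_1\oplus V_2$ be a nontrivial invariant orthogonal decomposition, and put $X_i:=S(V_i)/G$. If one of the quotients $V_i/G$ has no boundary, then $X$ is the join $X_1*X_2$ by Lemma~\ref{split}. Each $X_i$ is then the link of a simplex in a PL manifold, hence a standard sphere. So is the join.

Otherwise both $X_i$ are collapsible, by Proposition~\ref{soul}. Consider the function $f(v_1+v_2):=|v_2|^2$ on $X$. Rescaling $V_2$ shows that the sets $\{f\le c\}$, $0<c<1$, are all semialgebraically homeomorphic. For small $c$ such a set is a regular neighbourhood of $X_1$, and hence a PL ball~\cite[Corollary 3.27]{RS}. The same applies to the sets $\{f\ge c\}$. Thus $X$ is the union of two PL $4$-balls along their common boundary, and is standard.
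\end{proof}

The use of a pair of complementary subspaces follows the topological argument in~\cite[\S\,2]{St1}.

Irreducible representations of connected groups with $n=5$ are classified in~\cite{GL}. Here $G^0$ may be reducible, so we give a direct argument.

\begin{lemma}\label{list} Let $G$ be infinite and irreducible, let $n=5$, and let $V/G$ have no boundary. Then $G^0\colon V$ is one of the following: a circle on $\C^3$; a three-dimensional torus on $\C^4$; $\Sp_1$ on $\HH^2$; $\SU_2$ on $S^3\C^2$; $\Un_2\times\SO_3$ on $\C^2\otimes\C^3$.
\end{lemma}

\begin{proof} By Lemma~\ref{rank}, $\rk\g\le3$ and $\dim V=\dim\g+5$. Since $G$ is irreducible, the irreducible $\g$-summands of $V\otimes\C$ are obtained from one another by duality and automorphisms of $\g$. They have a common dimension $e$, which divides $\dim V$. A simple ideal not isomorphic to any other acts nontrivially on every summand. If the centre of $\g$ is nonzero, it has no fixed vectors; the summands then come in dual pairs, and $2e$ divides $\dim V$.

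The dimensions of the nontrivial irreducible modules begin as follows:
\[\begin{array}{lll}
A_2\colon3,6,8,10,15,21;&B_2\colon4,5,10,14,16,20;&G_2\colon7,14,27;\\
A_3\colon4,6,10,15,20;&B_3\colon7,8,21,27;&C_3\colon6,14,21,56.
\end{array}\]
Write $T_k$ for the $k$-dimensional commutative algebra. These divisibility conditions exclude the following algebras, listed with $\dim V$:
\begin{gather*}
T_2\ (7),\quad A_1+T_1\ (9),\quad A_2\ (13),\quad A_2+T_1\ (14),\quad B_2+A_1\ (18),\\
G_2\ (19),\quad G_2+T_1\ (20),\quad G_2+A_1\ (22),\quad B_3\ (26),\quad C_3\ (26).
\end{gather*}
The algebras $T_1$ and $T_3$ give the first two cases of the lemma. Nine algebras remain.

\textit{$A_1$, $\dim V=8$.} The irreducible module of dimension $8$ is not orthogonal. So $e=2$ or $e=4$, which gives the third and fourth cases.

\textit{$A_1+T_2$, $\dim V=10$.} Here $e=5$ and there is one dual pair, so the centre cannot act faithfully.

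\textit{$2A_1$, $\dim V=11$.} Here $e=11$, and one simple ideal acts trivially.

\textit{$3A_1$, $\dim V=14$.} If $e=14$, one simple ideal acts trivially. If $e$ is prime, each summand is moved by exactly one simple ideal. The group $G$ must permute these ideals transitively, so $3$ divides the number of summands. But that number is $2$ or $7$.

\textit{$2A_1+T_1$, $\dim V=12$.} If $e=2$, there are three dual pairs, which cannot be shared equally between two ideals. The value $e=6$ gives the fifth case. If $e=3$, then $V=\C^3\oplus\C^3$, with one copy of $\SO_3$ acting on each summand. Let $w\ne0$ be a real vector in the first summand. Its stabilizer $\SO_2$ in the first copy is normal in $G_w^0$ and moves exactly one plane of $N'_w$. By Lemma~\ref{trans} the slice has boundary, a contradiction.

\textit{$A_2+A_1$, $\dim V=16$.} The only candidate is the tensor product of modules of dimensions $8$ and $2$, which is not orthogonal.

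\textit{$B_2$, $\dim V=15$.} Here $V=3\R^5$, and the principal stabilizer contains $\SO_2$. This contradicts Lemma~\ref{rank}.

\textit{$B_2+T_1$, $\dim V=16$.} Here $\Sp_2$ acts on $\HH^2\oplus\HH^2$. The stabilizer $\Sp_1\subset\Sp_2$ of a nonzero vector $w$ of the first summand is normal in $G_w^0$ and moves exactly one copy of $\HH$ in $N'_w$. Lemma~\ref{trans} again gives boundary.

\textit{$A_3$, $\dim V=20$.} Five four-dimensional summands cannot form a self-dual module. So $V$ consists of the complex symmetric $4\times4$ matrices, or of the real traceless symmetric $6\times6$ matrices. Every orbit contains a diagonal matrix, which is fixed by a change of sign of two coordinates. This contradicts Lemma~\ref{rank}.
\end{proof}

We now finish the proof of Theorem~\ref{four}, using the removable subgroups of \S\,\ref{examples}.

For the circle, divide by the subgroup generated by complex reflections (\S\,\ref{extor}). The new group has three nonzero weights, so it is reduced. It is reducible by Theorem~\ref{styrt}(c).

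For the three-dimensional torus, the four weights are $1$-stable by Lemma~\ref{trans}. So all coefficients of the linear relation between them are nonzero, and after conjugating some coordinates they are positive. By \S\,\ref{extor}, $G^0$ is removable. It is also removable for $\HH^2$ and for $S^3\C^2$, by \S\S\,\ref{exmat} and~\ref{excub}. In these three cases we arrive at a finite group.

In the last case $\Un_2$ is normal in $G$, and it is removable by \S\,\ref{exmat}. The identity component $\SO_3$ of the new group acts on the traceless Hermitian matrices as $\R^5\oplus\R^3$. Both summands are invariant under the whole group, and Lemma~\ref{reducible} applies.

Theorem~\ref{four} is proved.

\section{Proof of the main theorem}\label{promain}

The implications $3)\Rightarrow1)$ and $4)\Rightarrow2)$ in Theorem~\ref{main} are trivial. Corollary~\ref{smooth} gives $5)\Rightarrow3)$. Corollary~\ref{lip}, with the trivial group on $\R^n$ as the second group, gives $5)\Rightarrow4)$.

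If $V/G$ is a homology manifold, each $G_v$ acts faithfully on $N_v$ by Lemma~\ref{rank}. A Poincar\'e vector then violates (iv). Conversely, if a finite $G_v$ violates (iv), it has a Poincar\'e factor on $N_v$ by Theorem~\ref{lange}(b), and this gives a Poincar\'e vector near $v$. So $6)\Leftrightarrow7)$.

It remains to show that 7) is necessary for 1) and for 2), and that it is sufficient for 5).

\subsection{Necessity}

Under 1) or 2), the product $V/G\times\R^d$ is a topological manifold, so $V/G$ is a homology manifold. A Poincar\'e vector of $V$ is also one of $V\oplus\R^d$. It is therefore enough to apply the following lemma to $V\oplus\R^d$. The general position argument goes back to Siebenmann and Sullivan~\cite{SS}, whose theorem is used for finite groups in~\cite{La2}.

\begin{lemma}\label{wild} If $v$ is a Poincar\'e vector, then no neighbourhood of $\pi(v)$ has a smooth manifold structure in which $\pi$ is locally Lipschitz or piecewise smooth.
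\end{lemma}

\begin{proof} Suppose that such a structure exists. Take a small neighbourhood $O=D^{n-4}\times D^4/\Gamma$ of $\pi(v)$, where $D^{n-4}$ and $D^4$ are open balls. The set $Z:=D^{n-4}\times\{0\}$ is the image of a ball in $v+N_v^{G_v}$. Under either assumption, $Z$ is covered by countably many Lipschitz images of subsets of $\R^{n-4}$.

Let $B\subset O$ be a coordinate ball about $\pi(v)$. It contains a smooth loop that is essential in $O\setminus Z$, a space with fundamental group $\Gamma$. Span the loop by a smooth singular disc in $B$. The translations that make the disc meet $Z\cap B$ form a set of Hausdorff dimension at most $n-2$. So an arbitrarily small translation moves the disc off $Z$, and the loop is contractible in $O\setminus Z$. This is a contradiction.
\end{proof}

\subsection{Sufficiency}

Assume 7). We prove 5) by induction on $n$. For $n=1$ the space $S/G$ consists of two points. For $n>1$ all slices satisfy 7), so all links $\Lambda_v$ are standard spheres. Hence $S/G$ is a closed PL manifold with the homology of $S^{n-1}$.

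For $n\le3$ it is standard, and for $n=5$ it is standard by Theorem~\ref{four}. For the remaining $n$ it is a homotopy sphere, by Lemma~\ref{simply}. It is then standard by the PL Poincar\'e theorem, which holds in dimension $3$ (Perelman) and in dimensions at least $5$ (Smale).

This completes the proof of Theorem~\ref{main}.

\smallskip

Let us also prove Theorem~\ref{half}. Take $p$ as in Proposition~\ref{soul}. For the group $\{\pm1\}\times G_p$ on $\R\oplus N'_p$, the quotient of the unit sphere is the cone over $\Lambda_p$. So Corollary~\ref{lip} gives the bi-Lipschitz splitting. If (c) holds, then $\Lambda_p$ is a standard sphere or is empty, so $S/G$ is a PL ball. Corollaries~\ref{smooth} and~\ref{lip} now give (a) and (b).

Conversely, assume (a) or (b). Near $\pi(p)$ there are no strata of codimension $1$, so the local homology at $\pi(p)$ in degree $n$ with coefficients in $\Z/2$ is nonzero. Thus $\pi(p)$ corresponds to an interior point of the half-space. The quotient of the slice is then a homology manifold, and by Lemma~\ref{wild} the slice has no Poincar\'e vectors. This is (c).

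\section{Two special cases}

\subsection{Commutative identity component}

We prove Theorem~\ref{torus}. Let $G$ be reduced and let $V/G$ be a homology manifold. If $m>1$, then (i)--(iv) hold by Theorem~\ref{styrt}(b). Hence $n=2(m+2)-m=m+4$, and condition 6) of Theorem~\ref{main} is satisfied. Since (i)--(iv) make $V/G$ a topological manifold by~\cite{St1}, the last assertion of the theorem follows too.

Let $m=1$. Condition 5) is unchanged on dividing by a removable subgroup, so we may assume that $G$ has no complex reflections. Then Theorem~\ref{styrt}(c) applies; in particular, $n=5$. Suppose that $v$ is a Poincar\'e vector. The perfect group $G_v$ lies in the kernel of $\Ad$, so it is complex linear. Its only proper nonzero invariant complex subspaces are $\C v$ and $(\C v)^\perp$. Since $G$ is reducible, it preserves $\C v$. The circle $G^0$ is transitive on $S(\C v)$, so an element $g$ with $\Ad(g)=-E$ can be multiplied by an element of $G^0$ so as to fix $v$. This contradiction proves 7), and with it the theorem.

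\subsection{Connected groups}

Theorem~\ref{conn} follows from Theorem~\ref{main} and the next lemma.

\begin{lemma} If $G$ is connected and $V/G$ has no boundary, then there are no Poincar\'e vectors.
\end{lemma}

\begin{proof} Suppose that $v$ is one, and identify $H:=G_v$ with $\Gamma$ so that $M_v=\HH$. We first show that a nontrivial irreducible $H$-submodule $U\not\cong\HH$ of $\g v$ is isomorphic to $\Img\HH$, with the action by conjugation.

Lemma~\ref{descent} gives a faithful representation
\[K\colon V'=\R v'\oplus\kk v'\oplus\HH\]
whose quotient has no boundary, with $K_{v'}=H$ and $U\subset\kk$. By Lemma~\ref{rank}, $\rk K\le3$. A finite group of outer automorphisms of $K^0$ therefore embeds in $\mathbf{GL}_3(\Z)$ and is solvable. So the perfect group $H$ acts on $K^0$ by inner automorphisms. Hence the connected centralizer $Z$ of $z:=-1\in H$ in $K^0$ has full rank. The group $Z$ has an open orbit with finite stabilizer in the unit sphere of $(V')^z=\R v'\oplus\kk^zv'$. Thus it finitely covers a sphere, and its rank is $1$.

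It follows that $U=\kk\cong\mathfrak{su}_2$. Every homomorphism $\Gamma\to\SO_3$ kills $z$, so $Z=K^0$. Thus $K^0$ preserves $(V')^z$ and $\HH$ and is transitive on the unit sphere of the first. By Lemma~\ref{trans} it acts nontrivially on the second. So $U$ embeds in the $H$-module $\mathfrak{so}(\HH)$, which is the sum of $\Img\HH$ and a trivial module. This proves the claim.

The $H$-module $V$ is thus an orthogonal sum of copies of $\R$, $\HH$ and $\Img\HH$. Its action extends to a group $\widehat H\cong\Sp_1$ in $\Or(V)$ that fixes $v$. The irreducible $\widehat H$-summands of $\mathfrak{so}(V)\otimes\C$ have dimension at most $5$. Such modules remain irreducible and pairwise nonisomorphic on $\Gamma$. So the $H$-invariant subspace $\g\subset\mathfrak{so}(V)$ is $\widehat H$-invariant, and $\widehat H$ normalizes the connected group $G$. But then $G\cap\widehat H=H$ is normal in $\Sp_1$, which is false.
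\end{proof}

\end{document}
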